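\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Vor}{\mathrm{Vor}}
\newcommand{\Del}{\mathrm{Del}}
\newcommand{\Int}{\mathrm{int}\,}
\newcommand{\Bd}{\mathrm{bd}\,}
\newcommand{\conv}{\mathrm{conv}\,}
\newcommand{\lfs}{\mathrm{lfs}}
\newcommand{\R}{\mathbb{R}}

\title{Optimal Sampling Bounds for Restricted Delaunay Triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $V$ be a finite sample of a smooth, closed surface $\Sigma\subset\R^3$, with no Voronoi vertex of $V$ on $\Sigma$. We determine exactly which sampling constants force the restricted Delaunay triangulation of $V$ to be homeomorphic to $\Sigma$. For $\epsilon$-samples, the guarantee holds if and only if $\epsilon\le\sqrt{2-\sqrt2}\doteq0.765367$. The best previous bounds were $0.3245$, by Shewchuk, and $0.634$, by Khoury. For $\epsilon$-Voronoi samples, the guarantee holds if and only if $\epsilon\le1$; the best previous bound was Shewchuk's $0.4132$. Beyond either constant, it fails for a nearly round sphere with two tiny dimples. One step of the proof is a stronger normal variation lemma: if $|vx|=\delta\,\lfs(v)$ with $\delta<1$, the normals at $v$ and $x$ differ by an angle of at most $\arcsin\delta$.
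\end{abstract}

\section{Introduction}

Given a smooth, closed surface $\Sigma\subset\R^3$ and a finite set $V\subset\Sigma$ of \emph{sites}, the \emph{restricted Delaunay triangulation} (RDT) keeps those faces of the Delaunay triangulation of $V$ whose dual Voronoi faces meet $\Sigma$~\cite{es}. Many correctness proofs in surface reconstruction~\cite{ab,dey} and mesh generation~\cite{cds} rest on the fact that the RDT of a dense enough sample is homeomorphic to $\Sigma$. This paper settles how dense is dense enough, for two measures of density.

The usual measure is the $\epsilon$-sample of Amenta and Bern~\cite{ab}: each point of $\Sigma$ must have a site within $\epsilon$ times its distance to the medial axis. Dey~\cite{dey} proves homeomorphism for $\epsilon\le0.18$. Shewchuk~\cite{shewchuk} raises the bound to $0.3245$, and Khoury~\cite{khoury} has recently raised it to $0.634$. We prove homeomorphism for
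\[
\epsilon\le\epsilon_0=\sqrt{2-\sqrt2}=2\sin\frac{\pi}{8}\doteq0.765367
\]
(Theorem~\ref{thm:eps}), and we give a counterexample for every larger $\epsilon$ (Theorem~\ref{thm:sharp}). Our other hypotheses are the same as Shewchuk's and Khoury's.

The constant $\epsilon_0$ exceeds $0.72$, where Bjerkevik~\cite{bjerkevik} finds topologically different surfaces that share a sample. His example is cited in~\cite{shewchuk} as a ceiling on homeomorphism guarantees. As Khoury notes, however, it concerns reconstruction from $V$ alone, whereas the RDT depends on $\Sigma$ as well. By Theorem~\ref{thm:eps}, the RDT remains correct even for some densities at which the sample no longer determines the topology.

The second measure, designed for mesh generation, is Shewchuk's $\epsilon$-Voronoi sample, which takes the distance to the medial axis at the sites. Here Shewchuk improves a bound of $0.09$ by Cheng, Dey, and Shewchuk~\cite{cds} to $0.4132$. We prove homeomorphism for $\epsilon\le1$ (Theorem~\ref{thm:vor}), and again every larger $\epsilon$ has a counterexample. If the number of sites is reckoned as proportional to $\epsilon^{-2}$, our two bounds save factors of about $1.46$ and $5.86$ over the best earlier ones.

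Shewchuk and Khoury both show first that the restricted Voronoi cells are disks with star-shaped projections. They then control the restricted Voronoi vertices and edges by estimating the normals of triangles, and these estimates determine their constants. We keep their first step, and supply it with sharp estimates of where a tangent plane crosses a nearby normal line (Section~\ref{sec:tangent}). We replace their second step with a topological argument that costs nothing in the constants (Sections~\ref{sec:enclose} and~\ref{sec:edges}). Two cells that meet in two separate places would surround a third site. But the convex hulls of the cells avoid the medial axis, so the nearest-point map lets us shrink any loop in the two cells without passing over another site.

\section{Samples, restricted Voronoi diagrams, and normal segments}
\label{sec:defs}

Throughout, $\Sigma\subset\R^3$ is a compact $C^1$ surface without boundary, not necessarily connected. Write $|pq|$ for Euclidean distance. The \emph{medial axis} $M$ is the closure of the set of points that have two or more nearest points on $\Sigma$. The \emph{local feature size} of $x\in\Sigma$ is $\lfs(x)=d(x,M)$. As in~\cite{khoury,shewchuk}, we assume that $\Sigma$ is \emph{smooth}, meaning that $\inf_\Sigma\lfs>0$; every closed $C^{1,1}$ surface qualifies.

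Let $V\subset\Sigma$ be finite and nonempty, with Voronoi diagram $\Vor\,V$. A site $v$ has a Voronoi cell $\Vor\,v\subset\R^3$ and a \emph{restricted Voronoi cell} $C_v=\Sigma\cap\Vor\,v$. The \emph{dual} of a face $F$ of $\Vor\,V$ is the convex hull of the sites whose Voronoi cells include $F$. The duals of the faces that meet $\Sigma$ form the complex $\Del|_\Sigma V$, whose underlying space is $|\Del|_\Sigma V|$. Cocircular sites can give this complex polygonal faces. Triangulating them leaves the underlying space unchanged, so we call it the RDT either way.

The set $V$ is an \emph{$\epsilon$-sample} if $|vx|\le\epsilon\,\lfs(x)$ for all $v\in V$ and $x\in C_v$. It is an \emph{$\epsilon$-Voronoi sample} if $|vx|\le\epsilon\,\lfs(v)$ for all $v\in V$ and $x\in C_v$. We call $V$ \emph{adequate} if it is an $\epsilon_0$-sample or a $1$-Voronoi sample.

The Topological Ball Theorem of Edelsbrunner and Shah~\cite{es} says that $|\Del|_\Sigma V|$ is homeomorphic to $\Sigma$ under the following conditions.
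\begin{itemize}
\item[(A)] Each $C_v$ is a topological closed disk with boundary $\Sigma\cap\Bd\Vor\,v$.
\item[(B)] For each Voronoi $2$-face $F$, the set $\Sigma\cap F$ is empty or is a topological closed interval that meets the relative boundary of $F$ exactly at its endpoints.
\item[(C)] Each Voronoi edge meets $\Sigma$ in at most one point.
\item[(D)] No Voronoi vertex lies on $\Sigma$.
\end{itemize}
See \cite[Proposition~2.1]{khoury} for a proof that allows polygonal faces. Condition~(D) must be assumed, since without it $\Del|_\Sigma V$ contains a three-dimensional polytope. We will derive the other three.

Call a point of $\R^3\setminus\Sigma$ \emph{inside} if an odd number of components of $\Sigma$ enclose it, and \emph{outside} otherwise. For $x\in\Sigma$, let $n_x$ be the unit normal that points outside, and let $T_x\Sigma$ and $N_x\Sigma$ be the tangent plane and the normal line through $x$. Let $s$ be the signed distance to $\Sigma$, positive outside; it is $1$-Lipschitz on $\R^3$. Each $z\notin M$ has a unique nearest point $\pi(z)\in\Sigma$, and we write $n(z)=n_{\pi(z)}$. Both $\pi$ and $n$ are continuous on $\R^3\setminus M$.

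The points that have $y\in\Sigma$ among their nearest points form a closed, possibly unbounded interval $\bar\sigma_y\subset N_y\Sigma$. Its relative interior $\sigma_y$ is the \emph{normal segment} of $y$. We use these standard facts~\cite[Theorem~4.8]{federer}: $y\in\sigma_y$; the points of $\sigma_y$ have no nearest point other than $y$; $s(y+\lambda n_y)=\lambda$ on $\bar\sigma_y$; and every endpoint of $\bar\sigma_y$ lies on $M$. The last fact has the following consequence (compare~\cite[Lemma~3.1]{khoury}).
\begin{itemize}
\item[($\star$)] Let $z\notin M$, and let $J$ be a closed line segment that contains $z$ and is parallel to $n(z)$. If the relative interior of $J$ avoids $M$, then it lies in $\sigma_{\pi(z)}$. Hence $n$ is constant on it, and $s$ increases at unit rate along $J$ in the direction $n(z)$.
\end{itemize}

\section{Tangent planes cross nearby normal segments}
\label{sec:tangent}

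If $v,x\in\Sigma$ and $n_v\cdot n_x>0$, then $T_x\Sigma$ meets $N_v\Sigma$ in the single point
\[
t(v,x)=v+\frac{(x-v)\cdot n_x}{n_v\cdot n_x}\,n_v .
\]
Call the ordered pair $(v,x)$ \emph{well placed} if $n_v\cdot n_x>0$ and either
\begin{itemize}
\item $t(v,x)\in\sigma_v$, or
\item $t(v,x)\in\bar\sigma_v$ and the lines $N_v\Sigma$ and $N_x\Sigma$ are coplanar.
\end{itemize}
The second alternative is needed only when a sampling bound holds with equality. This section shows that for an adequate sample, $(v,x)$ is well placed whenever $x\in C_v$. The importance of the point $t(v,x)$ was recognized by Shewchuk~\cite[Lemma~1]{shewchuk}, who shows that it lies within $\lfs(v)$ of $v$ if $|vx|<0.786\,\lfs(v)$.

We begin with $\epsilon$-samples. The chord in the next proof, and the relations between $a$ and $b$, come from Khoury and Shewchuk~\cite{ks} and Khoury~\cite[Lemma~3.2]{khoury}. What we add is to test the ends of that chord against $T_x\Sigma$.

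\begin{lemma}
\label{lem:eps}
If $v,x\in\Sigma$ and $|vx|\le\epsilon_0\,\lfs(x)$, then $(v,x)$ is well placed.
\end{lemma}

\begin{proof}
Take $x$ as the origin, scale so that $\lfs(x)=1$, and put $e=n_x$. The open unit ball avoids $M$ and contains $v$. The line $N_v\Sigma$ meets the unit sphere at $p=v+an_v$ and $q=v-bn_v$, with $a,b>0$. By ($\star$), the open chord $qp$ lies in $\sigma_v$, and $s(p)=a$, $s(q)=-b$, $s(\pm e)=\pm1$. Since $x\in\Sigma$, we have $a\le|px|=1$ and $b\le|qx|=1$. By the intersecting chords theorem,
\[
ab=1-|vx|^2\ge\sqrt2-1,
\]
so $a,b\ge\sqrt2-1$. As $s$ is $1$-Lipschitz,
\[
\sqrt{2+2\,p\cdot e}=|p+e|\ge s(p)-s(-e)=a+1\ge\sqrt2 .
\]
Thus $p\cdot e\ge0$, and symmetrically $q\cdot e\le0$. If both inequalities are strict, then $n_v\cdot e>0$ and $T_x\Sigma$ crosses the open chord, so $t(v,x)\in\sigma_v$.

Suppose that $p\cdot e=0$. Then $a=\sqrt2-1$, so $b=1$. Hence $x$ is a nearest point of $q$, and $q=x+s(q)n_x=-e$. It follows that $n_v\cdot e>0$, that $t(v,x)=p\in\bar\sigma_v$, and that the two normal lines meet at $q$. The case $q\cdot e=0$ is symmetric.
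\end{proof}

Voronoi samples require more work. We start from a classical inequality between two normal segments, versions of which appear in Federer~\cite{federer} and in the theory of transport rays~\cite{cfm}.

\begin{lemma}
\label{lem:two}
Let $z,z'\notin M$ and $a,b>0$. Suppose that the segment from $z-b\,n(z)$ to $z+a\,n(z)$ and the segment from $z'-b\,n(z')$ to $z'+a\,n(z')$ both avoid $M$. Put $\nu=n(z)-n(z')$. Then
\[
(z-z'+a\nu)\cdot(z-z'-b\nu)\ge0 .
\]
In particular, if $a=b$ then $|\nu|\le|zz'|/a$.
\end{lemma}

\begin{proof}
Let the two segments run from $q$ to $p$ and from $q'$ to $p'$. By ($\star$),
\[
|pq'|+|p'q|\ge s(p)-s(q')+s(p')-s(q)=2(a+b).
\]
Therefore $|pq'|^2+|p'q|^2\ge2(a+b)^2=|pq|^2+|p'q'|^2$. Expanding the squares gives $(p-p')\cdot(q-q')\ge0$.
\end{proof}

For $\delta=|vx|/\lfs(v)$, the Normal Variation Lemma of Khoury and Shewchuk~\cite{ks} gives $n_v\cdot n_x\ge1-\delta^2/(2\sqrt{1-\delta^2})$. The next lemma improves this to $\sqrt{1-\delta^2}$. It also replaces the distance from $v$ to $x$ by the distance from $v$ to the normal line at $x$, which is essential for our purpose.

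\begin{lemma}[Normal Line Lemma]
\label{lem:line}
Let $v\in\Sigma$, let $z\in\R^3$ satisfy $|vz|<\lfs(v)$, and let $\ell$ be the line through $z$ parallel to $n(z)$. Then
\[
\angle(n_v,n(z))\le\arcsin\frac{d(v,\ell)}{\lfs(v)} .
\]
\end{lemma}

\begin{proof}
Take $v$ as the origin and scale so that $\lfs(v)=1$. The open unit ball $U$ avoids $M$. For $z\in U$, let $\theta(z)=\angle(n_v,n(z))$, and let $\mu(z)$ be the point nearest $v$ on the line through $z$ parallel to $n(z)$. By ($\star$), $\theta(\mu(z))=\theta(z)$. So it suffices to prove that $\theta(z)\le\arcsin|z|$ for all $z\in U$, and to apply this inequality at $\mu(z)$.

Suppose it fails at $z_0$. Choose $\lambda>1$ so that $G(z)=\theta(z)-\lambda\arcsin|z|$ is positive at $z_0$, and let $y$ maximize $G$ on the closed ball of radius $|z_0|$ about $v$. Since $G(v)=0$, we have $y\ne v$. Also $\mu(y)=y$, for otherwise $G(\mu(y))>G(y)$. Thus $y$ is the midpoint of a chord of $U$ parallel to $n(y)$, whose half-length is $h=\sqrt{1-|y|^2}$.

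Fix $a$ with $h/\lambda<a<h$, and let $y'=(1-\delta)y$. The closed segment with endpoints $y\pm a\,n(y)$ lies in $U$. By continuity, so does the one with endpoints $y'\pm a\,n(y')$ when $\delta>0$ is small. Lemma~\ref{lem:two} gives $|n(y)-n(y')|\le\delta|y|/a$, so $\theta(y')\ge\theta(y)-\delta|y|/a-o(\delta)$. Meanwhile $\arcsin|y'|=\arcsin|y|-\delta|y|/h+o(\delta)$. Hence
\[
G(y')-G(y)\ge\delta|y|\left(\frac\lambda h-\frac1a\right)-o(\delta),
\]
which is positive for small $\delta$. This contradicts the choice of $y$.
\end{proof}

\begin{lemma}
\label{lem:vor}
If $v,x\in\Sigma$ and $|vx|\le\lfs(v)$, then $(v,x)$ is well placed.
\end{lemma}

\begin{proof}
Take $v$ as the origin, scale so that $\lfs(v)=1$, and put $e=n_v$, $c=e\cdot n_x$, and $h=x\cdot n_x$. Exchanging inside and outside if necessary, assume that $h\ge0$. The point of $N_x\Sigma$ nearest $v$ is $y=x-hn_x$, and $|y|^2=|x|^2-h^2$. If $c>h$, we are done, because $t(v,x)=(h/c)e$ and $\sigma_v$ contains $\lambda e$ whenever $|\lambda|<1$.

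\emph{Case 1: $|x|<1$.} Lemma~\ref{lem:line} gives $c\ge\sqrt{1-|x|^2+h^2}>h$.

\emph{Case 2: $|x|=1$ and $h=0$.} Put $a=\lfs(x)/2$ and $z=(1-\delta)x$, with $\delta>0$ small. Lemma~\ref{lem:two} gives $|n_x-n(z)|\le\delta/a$, and Lemma~\ref{lem:line} gives $e\cdot n(z)\ge\sqrt{2\delta-\delta^2}$. So $c\ge\sqrt{2\delta-\delta^2}-\delta/a>0=h$ for small $\delta$.

\emph{Case 3: $|x|=1$ and $h>0$.} The open chord from $y-hn_x$ to $y+hn_x=x$ avoids $M$, so $n(y)=n_x$ by ($\star$). Lemma~\ref{lem:line} gives $c\ge\sqrt{1-|y|^2}=h$. Suppose that $c=h$. Then $t(v,x)=e\in\bar\sigma_v$, and we must show that the normal lines are coplanar. If $y=v$, they meet, so assume that $y\ne v$.

Since $x\notin M$, we can fix $a>h$ so that the closed segment from $y-bn_x$ to $y+an_x$ avoids $M$ for every $b\in(0,h)$. Put $z=(1-\delta)y$ and $\nu_\delta=(n_x-n(z))/\delta$. For each such $b$, Lemma~\ref{lem:two} applies to $y$ and $z$ once $\delta>0$ is small, and gives $(y+a\nu_\delta)\cdot(y-b\nu_\delta)\ge0$. So $\nu_\delta$ stays bounded, and it has a limit $\nu$ along some sequence $\delta\to0$. Letting $b\to h$, we obtain
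\[
(y+a\nu)\cdot(y-h\nu)\ge0 .
\]
That is, $\nu$ lies in the closed ball whose diameter joins $-y/a$ to $y/h$. As $a>h$, the only point of that ball with norm at least $|y|/h$ is $y/h$.

On the other hand, Lemma~\ref{lem:line} gives
\[
e\cdot n(z)\ge\sqrt{1-(1-\delta)^2|y|^2}=h+\delta|y|^2/h+o(\delta),
\]
and $e\cdot n_x=h$, so $-e\cdot\nu\ge|y|^2/h$. Since $n_x$ and $n(z)$ are unit vectors, $\nu\cdot n_x=0$. The vector $hn_x-e$ has length $\sqrt{1-h^2}=|y|$, so
\[
|y|\,|\nu|\ge(hn_x-e)\cdot\nu\ge|y|^2/h .
\]
Hence $\nu=y/h$, both inequalities are equalities, and $hn_x-e=y$. The plane spanned by $y$ and $n_x$ therefore includes both normal lines.
\end{proof}

The last lemma of this section says that on a bisector, the tangent vector $t(v,x)-x$ points strictly to $v$'s side. It extends~\cite[Lemma~2]{shewchuk}.

\begin{lemma}
\label{lem:side}
Let $V$ be adequate, let $v,w\in V$ be distinct, and let $x\in C_v\cap C_w$. Then $(t(v,x)-x)\cdot(w-v)<0$.
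\end{lemma}

\begin{proof}
By Lemma~\ref{lem:eps} or~\ref{lem:vor}, both $(v,x)$ and $(w,x)$ are well placed. Put $t=t(v,x)$. Since $|xv|=|xw|$, the claim is that $|tv|<|tw|$. As $t\in\bar\sigma_v$, we have $|tv|\le|tw|$.

Suppose that equality holds. Then $v$ and $w$ are both nearest points of $t$. So $t$ lies in $\bar\sigma_w$, whence $t=t(w,x)$, and $t$ lies in none of $\sigma_v$, $\sigma_w$, and $\Sigma$. Thus each of $N_v\Sigma$ and $N_w\Sigma$ passes through $t$ and is coplanar with $N_x\Sigma$. As $t\in T_x\Sigma\setminus\{x\}$, only one plane includes $t$ and $N_x\Sigma$, and this plane contains $v$ and $w$. The two sites are equally far from $x$ and equally far from $t$, so within that plane they are mirror images across the line $xt$. Hence $(t-v)\cdot n_x=-(t-w)\cdot n_x$. But $(t-v)\cdot n_x=s(t)\,n_v\cdot n_x$ and $(t-w)\cdot n_x=s(t)\,n_w\cdot n_x$ are nonzero and have the same sign, a contradiction.
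\end{proof}

\section{Every restricted Voronoi cell is a disk}
\label{sec:cells}

This section establishes condition~(A), and shows that $\Sigma$ crosses the Voronoi faces transversally. Theorem~\ref{thm:cell} was known for $2/3$-samples~\cite{khoury} and $0.786$-Voronoi samples~\cite{shewchuk}. Given Section~\ref{sec:tangent}, its proof is Shewchuk's radial path argument, in the shorter form due to Khoury~\cite[Lemma~4.1]{khoury}. We include it for completeness.

\begin{theorem}
\label{thm:cell}
Let $V$ be adequate and let $v\in V$. The orthogonal projection $\varphi$ onto $T_v\Sigma$ maps $C_v$ homeomorphically onto a set that is star-shaped about $v$. Moreover, there is a homeomorphism from the closed unit disk to $C_v$ that takes the center to $v$ and the unit circle onto $\Sigma\cap\Bd\Vor\,v$.
\end{theorem}

\begin{proof}
Take $v$ as the origin. For each $x\in C_v$, the pair $(v,x)$ is well placed, so $\varphi|_\Sigma$ is a $C^1$ diffeomorphism near $x$. Also $C_v\cap N_v\Sigma=\{v\}$, because a point $x$ of this intersection satisfies $x=t(v,x)\in\bar\sigma_v$.

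Fix $x\in C_v$, and consider a path $\lambda\mapsto x_\lambda$ on $\Sigma$ with $x_1=x$ and $\varphi(x_\lambda)=\lambda\varphi(x)$. Wherever $x_\lambda\in C_v$, the path continues uniquely to nearby parameters. Its derivative there is $(x_\lambda-t(v,x_\lambda))/\lambda$, since this is the tangent vector that projects to $\varphi(x)$. If $x_\lambda\in\Bd\Vor\,v$, then Lemma~\ref{lem:side} shows that decreasing $\lambda$ takes the path into $\Int\Vor\,v$, and increasing $\lambda$ takes it out of $\Vor\,v$. So as $\lambda$ decreases from $1$, the path lies in $\Int\Vor\,v$ and cannot return to the boundary. Since $C_v$ is compact, the path is defined for all $\lambda\in(0,1]$. Its limit points as $\lambda\to0$ lie in $C_v\cap N_v\Sigma$, so $x_\lambda\to v$.

Suppose that $x,x'\in C_v$ have the same projection. Then $x_\lambda=x'_\lambda$ for small $\lambda$, because $\varphi|_\Sigma$ is injective near $v$. The set of parameters where the paths agree is open and closed in $(0,1]$, so $x=x'$. Thus $\varphi$ maps the compact set $C_v$ homeomorphically onto its image $I$. The paths also show that $\lambda I\subset\Int I$ for $0\le\lambda<1$.

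For a unit vector $d\in T_v\Sigma$, let $l(d)=\max\{\lambda:\lambda d\in I\}$, which is positive. The function $l$ is upper semicontinuous because $I$ is compact, and lower semicontinuous because $\lambda d\in\Int I$ for $0\le\lambda<l(d)$. So scaling each radius by $l$ is a homeomorphism from the unit disk to $I$. A point $\lambda d$ with $0\le\lambda<l(d)$ is the projection of a point of $C_v\cap\Int\Vor\,v$, as we saw. The point $l(d)d$ is not interior to $I$, so it is the projection of a point of $C_v\cap\Bd\Vor\,v$.
\end{proof}

We write $\partial C_v=\Sigma\cap\Bd\Vor\,v$ and $C_v^\circ=C_v\setminus\partial C_v$. A point of $C_v$ belongs to another cell exactly when it lies on $\partial C_v$. The images of the radii of the unit disk are the \emph{radial paths} of $C_v$.

\begin{lemma}
\label{lem:transverse}
If $V$ is adequate, then $\Sigma$ is nowhere tangent to a $2$-face or an edge of $\Vor\,V$.
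\end{lemma}

\begin{proof}
At a point $x\in C_v\cap C_w$, Lemma~\ref{lem:side} supplies a tangent vector that is not parallel to the bisector of $vw$. This proves the claim for $2$-faces.

Suppose that a Voronoi edge through $x\in\Sigma$ lies in $T_x\Sigma$. Three sites whose cells include the edge lie in a plane perpendicular to it, so their orthogonal projections onto $T_x\Sigma$ are collinear. Name them $u,v,w$ so that the projection of $v$ is a convex combination of the other two projections. Then some convex combination of $u-v$ and $w-v$ is a multiple of $n_x$, and so is orthogonal to $t(v,x)-x$. But by Lemma~\ref{lem:side}, both $u-v$ and $w-v$ have negative inner products with $t(v,x)-x$.
\end{proof}

\section{Cells that share a point surround no other site}
\label{sec:enclose}

Disks can still meet badly: two of them might share two separate edges, or three might share two vertices. We rule this out by contracting loops through the ambient space and projecting the contraction back to $\Sigma$.

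\begin{lemma}
\label{lem:hull}
Let $V$ be adequate and let $v\in V$. Then $\conv C_v$ avoids $M$, and $\pi(\conv C_v)$ contains no site other than $v$.
\end{lemma}

\begin{proof}
Suppose that $V$ is an $\epsilon_0$-sample, and let $m\in M$. Every $x\in C_v$ has $|xv|<\lfs(x)\le|xm|$. So $C_v$ lies in the open halfspace of points nearer to $v$ than to $m$, which is convex and omits $m$. Suppose instead that $V$ is a $1$-Voronoi sample. Then $C_v$ lies in the closed ball with center $v$ and radius $\lfs(v)$. By strict convexity, each point of $\conv C_v$ lies in the open ball or in $C_v$ itself, and neither set meets $M$.

Now let $z\in\conv C_v$ and suppose that $\pi(z)$ is a site $w$. As $\Vor\,v$ is convex, $|zv|\le|zw|$. But $w$ is the unique nearest point of $z$ on $\Sigma$, so $w=v$.
\end{proof}

\begin{lemma}
\label{lem:contract}
Let $V$ be adequate, let $W\subseteq V$ be a set of sites whose restricted Voronoi cells have a common point, and let $A=\bigcup_{v\in W}C_v$. Then the inclusion of $A$ into $\Sigma\setminus(V\setminus W)$ is homotopic to a constant map. In particular, $A$ includes no connected component of $\Sigma$.
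\end{lemma}

\begin{proof}
Let $x$ be a common point. For $v\in W$ and $z\in C_v$, the segment $zx$ lies in $\conv C_v$. By Lemma~\ref{lem:hull}, the map $(z,\lambda)\mapsto\pi((1-\lambda)z+\lambda x)$ is defined and continuous on $A\times[0,1]$ and avoids $V\setminus W$. This is the required homotopy. If $A$ included a component of $\Sigma$, the homotopy would contract that component within itself, and no closed surface is contractible.
\end{proof}

\begin{lemma}
\label{lem:arc}
Let $V$ be adequate, let $u,v\in V$ be distinct, and let $x,x'$ be distinct points of $C_u\cap C_v$. Then at least one of the two open arcs of $\partial C_u\setminus\{x,x'\}$ lies in $C_v$ and meets no cell besides $C_u$ and $C_v$.
\end{lemma}

\begin{proof}
The four radial paths that join $u$ and $v$ to $x$ and $x'$ form a simple closed curve $\gamma\subset C_u\cup C_v$. By Lemma~\ref{lem:contract}, $\gamma$ is null-homotopic in the surface $\Sigma\setminus(V\setminus\{u,v\})$. A null-homotopic simple closed curve in a surface bounds a closed disk in that surface~\cite[Theorem~1.7]{epstein}. Let $\Delta$ be the interior of such a disk. It is open in $\Sigma$, its frontier is $\gamma$, and it contains no site. Every connected subset of $\Sigma\setminus\gamma$ either lies in $\Delta$ or avoids $\Delta$.

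Let $w$ be a site other than $u$ and $v$. The connected set $C_w^\circ$ avoids $\gamma$ and contains $w$, so it avoids $\Delta$. As $\Delta$ is open, the closure $C_w$ avoids $\Delta$ too.

The set $C_u\setminus\gamma$ consists of two connected sectors, each of which includes one of the two open arcs. Since $C_u$ is a neighborhood of $u$ in $\Sigma$ and $u$ is on the frontier of $\Delta$, one of the sectors meets $\Delta$, and hence lies in $\Delta$. Its open arc therefore meets no third cell. Every point of $\partial C_u$ lies in some cell other than $C_u$, so the arc lies in $C_v$.
\end{proof}

\section{Restricted Voronoi vertices are points and edges are intervals}
\label{sec:edges}

Conditions~(C) and~(B) now follow with no further geometric estimates.

\begin{lemma}
\label{lem:vertex}
If $V$ is adequate, any three distinct restricted Voronoi cells have at most one common point.
\end{lemma}

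\begin{proof}
Suppose that $C_u$, $C_v$, and $C_w$ share distinct points $x$ and $x'$. Apply Lemma~\ref{lem:arc} to $u,v$ and to $u,w$. The first arc it provides avoids $C_w$ and the second lies in $C_w$, so they are the two different arcs of $\partial C_u\setminus\{x,x'\}$. Hence $C_u\setminus\{x,x'\}$ meets no fourth cell. The same holds for $v$ and $w$.

Let $A=C_u\cup C_v\cup C_w$. Within $\Sigma\setminus\{x,x'\}$, the set $A$ and the union of the remaining cells are complementary closed sets. Deleting two points does not disconnect a connected surface, so the closed set $A$ includes the component of $\Sigma$ that contains $u$. This contradicts Lemma~\ref{lem:contract}.
\end{proof}

\begin{lemma}
\label{lem:edge}
If $V$ is adequate and no Voronoi vertex lies on $\Sigma$, then condition~(B) holds.
\end{lemma}

\begin{proof}
Let $F=\Vor\,u\cap\Vor\,v$ be a $2$-face such that $f=\Sigma\cap F=C_u\cap C_v$ is nonempty. The surface avoids the vertices of $F$, and by Lemma~\ref{lem:transverse} it crosses $F$ and the edges of $F$ transversally. So $f$ is a compact $1$-manifold, and its boundary points are exactly its points on the relative boundary of $F$. By Lemma~\ref{lem:arc}, $f$ is connected, so it is an interval or a circle.

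If $f$ were a circle, it would be all of the circle $\partial C_u$ and all of the circle $\partial C_v$. It would also lie in the relative interior of $F$, and so meet no third cell. Then $C_u\cup C_v$ would be open and closed in $\Sigma$, contradicting Lemma~\ref{lem:contract}.
\end{proof}

\section{The homeomorphism theorems}

\begin{theorem}
\label{thm:eps}
Let $\Sigma\subset\R^3$ be a smooth, closed surface, and let $V$ be an $\epsilon$-sample of it with $\epsilon\le\sqrt{2-\sqrt2}$. If no vertex of $\Vor\,V$ lies on $\Sigma$, then $|\Del|_\Sigma V|$ is homeomorphic to $\Sigma$.
\end{theorem}

\begin{theorem}
\label{thm:vor}
Let $\Sigma\subset\R^3$ be a smooth, closed surface, and let $V$ be an $\epsilon$-Voronoi sample of it with $\epsilon\le1$. If no vertex of $\Vor\,V$ lies on $\Sigma$, then $|\Del|_\Sigma V|$ is homeomorphic to $\Sigma$.
\end{theorem}

\begin{proof}[Proof of both theorems]
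In either case $V$ is adequate. Theorem~\ref{thm:cell} gives~(A), and Lemma~\ref{lem:edge} gives~(B). Every Voronoi edge lies in at least three Voronoi cells, so Lemma~\ref{lem:vertex} gives~(C). Condition~(D) is a hypothesis. The Topological Ball Theorem completes the proof.
\end{proof}

\section{Neither constant can be raised}
\label{sec:sharp}

The case of equality in Lemma~\ref{lem:eps} suggests a counterexample. Press a ball of radius $\rho$ and center $m$ very slightly into the unit sphere. Three sites in the resulting dimple are equidistant from $m$, and we can aim their Voronoi edge along a line from $m$ that grazes the sphere. If the edge dips just below the surface, its dual triangle hangs loose from the RDT.

\begin{theorem}
\label{thm:sharp}
For every $\epsilon>\sqrt{2-\sqrt2}$, there are a $C^{1,1}$ topological sphere $\Sigma\subset\R^3$ and an $\epsilon$-sample $V$ of $\Sigma$ such that no vertex of $\Vor\,V$ lies on $\Sigma$ and $|\Del|_\Sigma V|$ is not a closed surface. The same is true of $\epsilon$-Voronoi samples for every $\epsilon>1$.
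\end{theorem}

\begin{proof}
Take $\rho=\sqrt2-1$ for the first claim and $\rho=1$ for the second. Define $\theta$ by $\cos\theta=1/(1+\rho)$, so that $\theta=\pi/4$ or $\pi/3$, respectively. The construction depends on a small $\delta>0$.

\emph{The surface.} Let $K$ be the horizontal circle of radius $\delta$ about the origin. Let $m=(0,0,k)$ with $k=\sqrt{(1+\rho)^2-\delta^2}$, and let $Y$ be the double cone $\conv(K\cup\{m,-m\})$. Define
\[
g(z)=\begin{cases}\rho-\min\{|z-m|,|z+m|\},& z\in Y,\\ d(z,K)-1,& z\notin Y,\end{cases}
\qquad\text{and}\qquad \Sigma=g^{-1}(0).
\]
The boundary of $Y$ consists of segments of length $1+\rho$ from $K$ to $\pm m$. The two formulas agree on these segments, and so do their gradients, away from the endpoints. Let $M'$ be the union of the flat disk bounded by $K$ and the two vertical rays that leave $\pm m$ away from the origin. Then $g$ is $1$-Lipschitz, and off $M'$ it has a locally Lipschitz gradient of unit length. For small $\delta$, $g$ does not vanish on $M'$. So $\Sigma$ is a $C^{1,1}$ surface of revolution. It is a topological sphere made of a piece of a torus and two spherical caps, the \emph{dimples}, with radius $\rho$ and centers $\pm m$.

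Every point $z$ lies on a segment that meets $\Sigma$ and along which $g$ changes at unit rate. For $z\in Y$, follow the line to $z$ from the nearer of $\pm m$; otherwise, follow the line to $z$ from a nearest point of $K$. Hence $|g|$ is the distance to $\Sigma$. This distance is not differentiable at a point with two nearest points, so $M\subseteq M'$.

\emph{The sample.} Let $v=(0,0,k-\rho)$ be the center point of the upper dimple. Let $\Pi$ be the plane on which the second coordinate vanishes. The curve $\Sigma\cap\Pi$ consists of arcs of the unit circles about $(\pm\delta,0,0)$ and two short arcs in the dimples. It lies in the convex hull of the two unit circles. Draw the line in $\Pi$ from $m$ that touches the circle about $(\delta,0,0)$ at a point $x$ with positive first coordinate. As $\delta\to0$,
\[
x\to x_0=(\sin\theta,0,\cos\theta)\qquad\text{and}\qquad r=|xv|\to r_0=2\sin(\theta/2).
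\]
For small $\delta$, the point $x$ lies on $\Sigma$, and the line meets the convex hull only at $x$.

Rotate this line slightly about $m$, within $\Pi$, to a line $\ell$ that cuts the circle. Let $H\subset\Pi$ be the closed halfplane bounded by $\ell$ that omits $v$. If the rotation is small enough, $\alpha=\Sigma\cap H$ is a circular arc through $x$, of diameter less than $\delta$, that meets $\ell$ exactly at its endpoints. Rotate $v$ about the axis $\ell$ through two small, opposite angles to obtain points $u$ and $w$. Since $m\in\ell$, these points stay in the dimple. They are mirror images across $\Pi$. For $z\in\Pi$, we have $|zu|=|zw|\le|zv|$ if and only if $z\in H$, with equality exactly on $\ell$.

Let $R=\{y\in\Sigma:|xy|>r+2\delta\}$. The sample $V$ consists of $u$, $v$, $w$, and finitely many sites in $R$ such that every point of $R$ is within $\delta$ of a site.

We can choose the sites in $R$ one at a time so that no point of $\Sigma$ is equidistant from four sites. Indeed, a line meets $\Sigma$ in finitely many points, so only finitely many spheres centered on $\Sigma$ pass through three of the earlier sites. None of these spheres includes an open piece of $\Sigma$, so an arbitrarily small perturbation moves the next site off all of them. Thus no Voronoi vertex lies on $\Sigma$.

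\emph{The RDT is not a closed surface.} The bisector of $uw$ is $\Pi$, so $\Vor\,u\cap\Vor\,w\subseteq H$ and $C_u\cap C_w\subseteq\alpha$. For $z\in\alpha$ and any site $y\in R$,
\[
|zu|=|zw|\le|zv|<r+\delta<|zy| .
\]
So the nearest sites are exactly $u,w$ at the interior points of $\alpha$, and exactly $u,v,w$ at both endpoints. Hence $uw$ is an edge of $\Del|_\Sigma V$, and the only larger face that includes it is the triangle $uvw$. Near the midpoint of $uw$, the space $|\Del|_\Sigma V|$ is a halfplane with that midpoint on its boundary.

\emph{The sampling constants.} Let $\delta\to0$. In the Hausdorff distance, $\Sigma$ converges to the unit sphere $S$, and $M'$ converges to the set $M_0$ consisting of the origin and the points $(0,0,\zeta)$ with $|\zeta|\ge1+\rho$. For $y\in S$ at angular distance $\beta$ from $x_0$, put
\[
L(y)=d(y,M_0)\ge\rho\qquad\text{and}\qquad D(y)=2\sin\frac{\max\{\theta-\beta,0\}}{2}.
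\]
Here $D(y)$ is the distance from $y$ to the set of points of $S$ farther than $r_0$ from $x_0$, and each point of that set is a limit of sites. So if points $z\in\Sigma$ converge to $y$ as $\delta\to0$, then $\limsup d(z,V)\le D(y)$ and $\liminf\lfs(z)\ge L(y)$.

If $\rho=\sqrt2-1$, then $r_0=\epsilon_0$ and $L(x_0)=1$, so $L(y)\ge1-\beta$. For $\beta\le\theta$, the concavity of the sine and the inequality $\cos(\pi/8)>\epsilon_0$ give
\[
D(y)\le\epsilon_0-\beta\cos(\pi/8)\le\epsilon_0(1-\beta)\le\epsilon_0L(y).
\]
For $\beta>\theta$, $D(y)=0$. By compactness, $\limsup_{\delta\to0}\max_{z\in\Sigma}d(z,V)/\lfs(z)\le\epsilon_0$. Thus for any $\epsilon>\epsilon_0$, the set $V$ is an $\epsilon$-sample once $\delta$ is small.

If $\rho=1$, then $L=1$ and $D\le r_0=1$ everywhere on $S$. By compactness, $\limsup\max_\Sigma d(\cdot,V)\le1$ and $\liminf\min_\Sigma\lfs\ge1$. Thus for any $\epsilon>1$, the set $V$ is an $\epsilon$-Voronoi sample once $\delta$ is small.
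\end{proof}

The same examples show that the constants in Theorem~\ref{thm:cell} are optimal. The cell $C_v$ contains both endpoints of $\alpha$, and they project onto one ray from $v$ in the horizontal plane $T_v\Sigma$. A point strictly between their projections has two preimages on $\Sigma$. One is interior to $\alpha$. The other is its mirror image below the equator, which for small $\delta$ is farther than $\sqrt2$ from $v$. Neither lies in $C_v$, so the projection of $C_v$ is not star-shaped about $v$.

\end{document}
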